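\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\ensuremath{\mathbf Z}}
\newcommand{\N}{\ensuremath{\mathbf N}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\bf Proof}.\ }
\newcommand{\eop}{\hfill$\square$\vspace{.3cm}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{No algorithm recognizes\\ the representation function of a set of
integers\footnote{2020 Mathematics Subject Classification: 11B13, 11B34, 11U05,
03D35, 03E15.
Key words and phrases. Additive bases, sumsets, representation functions,
Erd\H os--Tur\'an conjecture, undecidability, tilings.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set $A$ of integers, let $r_{A,h}(n)$ count the multisets of $h$ elements
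of $A$ with sum $n$. Fix $h\geq 2$. Nathanson proved that a function
$f:\Z\to\N_0\cup\{\infty\}$ with finitely many zeros always has the form
$r_{A,h}$, and asked which other functions do. It is proved that this question
is undecidable, and in fact $\Sigma^1_1$-complete, already for functions that
are periodic outside a finite set. It is also undecidable whether a set that is
periodic outside a finite set is an $h$-fold sumset. Neither the representation
functions nor the sumsets form a Borel family.

For the nonnegative integers, it is proved that the Erd\H os--Tur\'an problem
becomes undecidable when constant bounds are replaced by eventually periodic
ones: no algorithm decides, given eventually periodic functions $1\leq u\leq v$,
whether some basis $A$ of order $h$ satisfies $u\leq r_{A,h}\leq v$.
\end{abstract}

\section{Representation functions and the Erd\H os--Tur\'an conjecture}

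We write \Z\ for the integers and $\N_0$ for the nonnegative integers.
Throughout, $h\geq 2$ is a fixed integer. If $A\subseteq\Z$, a
{\em representation} of $n$ is a multiset of $h$ elements of $A$ with sum $n$,
and the {\em representation function} $r_{A,h}(n)$ is the number of these.
The {\em support} $\supp f$ of a function $f$ is the set where it is not zero.
The support of $r_{A,h}$ is the {\em sumset} $hA$. A set $A\subseteq\N_0$ is a
{\em basis of order $h$} if $hA=\N_0$. We write $\one_A$ for the indicator
function of $A$, and $c\cdot A=\{ca:a\in A\}$.

Let $\cR(\Z,h)$ be the family of all functions $r_{A,h}$ with $A\subseteq\Z$.
Nathanson~\cite{nath05} showed that it contains every function
$f:\Z\to\N_0\cup\{\infty\}$ with finitely many zeros. Later work, such as that of
Cilleruelo and Nathanson~\cite{cill-nath}, produced dense sets $A$ for these
functions. Problem~2 of~\cite{nath05} is to determine all of $\cR(\Z,h)$, and the
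companion question of which sets are sumsets is posed in~\cite{nath08}.

Call a function on \Z\ {\em nearly periodic} if it agrees with a periodic
function outside a finite set, and call a set nearly periodic if its indicator
function is. Such a function is given by finite data: a period, the values on
one period, and a list of exceptions. These are among the simplest functions
with infinitely many zeros. We shall prove the following.
\begin{enumerate}
\item[(a)] No algorithm decides whether a nearly periodic function belongs to
$\cR(\Z,h)$. The problem is $\Sigma^1_1$-complete, so it would remain undecidable
with an oracle for all true statements of first order arithmetic
(Theorem~\ref{thm:rep}).
\item[(b)] No algorithm decides whether a nearly periodic set has the form $hA$
(Theorem~\ref{thm:sumset}).
\item[(c)] The family $\cR(\Z,h)$ and the family of all sumsets $hA$ are complete
analytic, so no Borel condition describes either of them
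(Theorem~\ref{thm:borel}).
\end{enumerate}
The finitely many exceptional values are essential in (a) and (b). If the
support of $f$ is periodic, or is obtained from a periodic set by removing a set
of density zero, then there is a finite criterion (Theorem~\ref{thm:periodic}).

For the nonnegative integers, the central question is the conjecture of
Erd\H os and Tur\'an~\cite{erdo-tura}. In its form for order $h$, it says that
for no constant $g$ is there a set $A\subseteq\N_0$ with
\[
1\leq r_{A,h}(n)\leq g\qquad\text{for all $n\in\N_0$.}
\]
Problem~1 of~\cite{nath05} asks, more generally, for a description of the
representation functions of bases. Let us allow the two bounds to depend
eventually periodically on $n$, and allow the upper bound to be $\infty$ on some
residue classes. We shall prove that
\begin{enumerate}
\item[(d)] no algorithm decides, given such bounds $1\leq u\leq v$, whether there
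is a basis $A$ of order $h$ with $u\leq r_{A,h}\leq v$ (Theorem~\ref{thm:ET}).
\end{enumerate}
This does not settle the Erd\H os--Tur\'an conjecture, nor does it say that the
conjecture is unprovable. It shows that no description of the representation
functions of bases can be effective enough to answer all questions of this shape.

The closest earlier result is the theorem of Abboud, Fischer, Safier, and
Wallheimer~\cite{afsw} that recognizing sumsets $A+A$ among finite sets is
NP-complete. Two ideas used below come from their proof: forcing the shape of
$A$ by a rigid skeleton, and hiding unwanted sums behind additional elements.
Je\.z and Okhotin~\cite{jez-okho} proved that solvability is
$\Sigma^1_1$-complete for systems of equations between sums of sets of integers,
and Lehtinen and Okhotin~\cite{leht-okho} reduced systems over $\N_0$ to two
equations in one unknown. We follow these authors in storing several sets in the
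residue classes of one. Their equations may have unknown sets on both sides,
whereas here there is a single equation with a known right side.
The descriptive complexity of related families has been studied by Mazurkiewicz
and \.Zeberski~\cite{mazu-zebe}, for sets that contain an infinite difference
set, and by Bienvenu and Leonetti~\cite{bien-leon}, for sumsets of natural numbers
modulo ideals. Our source of undecidability is the domino
problem~\cite{berger,gure-kory,harel}.

\section{Three lemmas}

Let $\Omega$ be \Z\ or $\N_0$. We consider finite {\em systems} of equations whose
unknowns are subsets of $\Omega$. An equation $E$ has the form
\begin{equation}\label{eq:form}
\Phi(n)+\sum_{j}\eta_j\one_{Z_j}(n-a_j)=g_E(n)\qquad\text{for all $n\in\Omega$.}
\end{equation}
Here $g_E:\Omega\to\N_0$ is given, the sum is finite, the $Z_j$ are unknowns,
$\eta_j=\pm1$, and $a_j\in\Z$. If $\Omega=\N_0$, all $a_j$ are $0$. The sum is the
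{\em linear part} of $E$. The {\em quadratic term} $\Phi$ is either absent, or
$r_{X,2}$, or the convolution $\one_X*\one_Y$, where $X$ and $Y$ are unknowns.
Every equation has at least one term on the left, and we identify
$\one_X*\one_Y$ with $\one_Y*\one_X$.

A system is {\em reduced} if it satisfies three conditions.
\begin{enumerate}
\item[(R1)] Every $\eta_j$ is $+1$, and no unknown occurs twice in one equation.
\item[(R2)] No quadratic term occurs in two equations, and an unknown that occurs
in a term $r_{X,2}$ occurs in no other quadratic term.
\item[(R3)] The unknowns can be ordered so that, in every equation, those in the
quadratic term precede those in the linear part.
\end{enumerate}
A {\em weak solution} of a reduced system is a choice of sets for which the two
sides of each equation have the same support.

\begin{lemma}\label{lem:reduce}
From a system one can compute a reduced system, in more unknowns, whose solutions
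are obtained from the solutions of the original system by adjoining specified
copies and complements of the sets. Each new right side is either $1$, or an old
right side increased by the number of minus signs in its equation.
\end{lemma}

\pf
For each unknown $X$ introduce $\overline X$ and the equation
$\one_X+\one_{\overline X}=1$. Replace each positive occurrence of $X$ in an
original equation, quadratic or linear, by its own new unknown $X'$, and add the
equation $\one_{X'}+\one_{\overline X}=1$. Replace each term $-\one_X(n-a)$ by
$\one_{X'}(n-a)-1$, where $X'$ is new and $\one_{X'}+\one_X=1$, and move the
constant to the right. Conditions (R1) and (R2) hold. For (R3), list first the
unknowns that occur in quadratic terms.
\eop

The next lemma assigns a position to each unknown, in such a way that the terms
of each equation, and no other terms, add up to a common position.

\begin{lemma}\label{lem:ports}
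From the left sides of a reduced system one can compute a finite subset $B_0$ of
a lattice $\Lambda$, and an element $\sigma_E\in hB_0$ for every equation $E$,
with the following properties. The set $B_0$ consists of distinct elements $\pi$,
$\varepsilon_X$ for each unknown $X$, and $\beta_{E,Z}$ for each equation $E$ and
each unknown $Z$ in its linear part.
\begin{enumerate}
\item[(i)] If $b=\pi$ or $b=\beta_{E,Z}$, then $b+\cdots+b$ is the only
representation of $hb$ by $h$ elements of $B_0$.
\item[(ii)] The representations of $\sigma_E$ by $h$ elements of $B_0$ correspond
to the terms of $E$. Each consists of $h-2$ copies of $\pi$ and one pair. The pair
is $\varepsilon_Z,\beta_{E,Z}$ for a linear term in $Z$, it is
$\varepsilon_X,\varepsilon_Y$ for $\one_X*\one_Y$, and it is
$\varepsilon_X,\varepsilon_X$ for $r_{X,2}$.
\end{enumerate}
\end{lemma}

\pf
Let $\Lambda$ have a basis consisting of $\pi$, the vectors $\varepsilon_X$, and a
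vector $\delta_E$ for each equation without quadratic term. For the other
equations put $\delta_E=\varepsilon_X+\varepsilon_Y$ or $\delta_E=2\varepsilon_X$,
according as the quadratic term is $\one_X*\one_Y$ or $r_{X,2}$. All $\delta_E$ have
nonnegative coordinates. By (R2), the support of one is never contained in the
support of another. Define
\[
\beta_{E,Z}=\delta_E-\varepsilon_Z,\qquad \sigma_E=\delta_E+(h-2)\pi .
\]
By (R1), the vector $\beta_{E,Z}$ has exactly one negative coordinate, equal to
$-1$, at $\varepsilon_Z$. It therefore determines $Z$ and $E$.

Statement (i) is clear for $b=\pi$. In a representation of $h\beta_{E,Z}$, the
coordinate at $\varepsilon_Z$ forces every summand to have the form
$\beta_{E_i,Z}$. Then $\sum_i\delta_{E_i}=h\delta_E$, and comparison of supports
gives $E_i=E$ for all $i$.

A representation of $\sigma_E$ contains exactly $h-2$ copies of $\pi$, and its
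other two summands have sum $\delta_E$. If $E$ has no quadratic term, the
coordinate at $\delta_E$ shows that one of them is some $\beta_{E,Z}$. The other is
then $\varepsilon_Z$.

Suppose that $E$ has a quadratic term. No summand can be a vector $\beta_{E',Z'}$
for which $E'$ has no quadratic term. If the summands were $\beta_{E',Z'}$ and
$\beta_{E'',Z''}$, then by (R3) their sum would have a negative coordinate at the
later of $Z'$ and $Z''$, which is impossible. If they are $\beta_{E',Z'}$ and
$\varepsilon_W$, then $W=Z'$, so $\delta_{E'}=\delta_E$ and $E'=E$. In the remaining
case both summands are basis vectors, and they correspond to the quadratic term.
\eop

We call $\pi$ and the $\beta_{E,Z}$ the {\em fixed} elements of $B_0$. The sums
$\sigma_E$, and the sums $hb$ with $b$ fixed, are the {\em marked} sums. They are
pairwise distinct, since their representations differ.

\begin{lemma}\label{lem:rigid}
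Let $K\geq1$ and $L>3K$ be integers, let $B_1\subseteq[-K,K]$ be a set of integers,
and let $B=B_1\cup\{L\}$. Let $q>h(h+1)(L+K)$ be prime to $h$. If $A\subseteq\Z$
and the sumsets $hA$ and $hB$ have the same image in $\Z/q\Z$, then so do $A$
and~$B$.
\end{lemma}

\pf
The set $hB$ lies in an interval of length $h(L+K)$. A translate of $A$ is
contained in $hA$, so $A$ has the same image as a set $C$ of diameter at most
$h(L+K)$. The diameter of $hC$ is at most $h^2(L+K)$, which is less than the
distance between two different sets $hB+kq$. Hence $hC=hB+kq$ for one integer $k$.
Comparing the largest elements, we see that $h$ divides $k$. After translating
$C$ by a multiple of $q$, we have $hC=hB$ and $\max C=L$.

A sum of $h$ elements of $B$ that uses $L$ at most $h-2$ times is at most
$(h-2)L+2K<(h-1)L-K$. If $c\in C$, then $c\geq\min B\geq-K$ and $c+(h-1)L\in hB$,
so $c\in B$. Thus $C\subseteq B$. If $b\in B$, then $b+(h-1)L\in hC$, and the same
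inequality gives $b\in C$.
\eop

\section{Construction of representation functions}

We now show that the single equation $r_{A,h}=f$ can express any system.

\begin{theorem}\label{thm:code}
Given a reduced system over \Z\ in which no $g_E$ is identically zero, there is a
function $f:\Z\to\N_0\cup\{\infty\}$ such that
\begin{enumerate}
\item[(i)] $f\in\cR(\Z,h)$ if and only if the system has a solution in infinite
sets;
\item[(ii)] $\supp f$ is an $h$-fold sumset if and only if the system has a weak
solution in nonempty sets.
\end{enumerate}
There are integers $q$ and $\sigma_E$ such that $f(\sigma_E+qn)=g_E(n)$ for all $E$
and $n$, and on the other residue classes modulo $q$ the function $f$ agrees with
a nearly periodic function. These integers and this function can be computed from
the left sides of the system alone.
\end{theorem}

\pf
Take $B_0\subseteq\Lambda$ from Lemma~\ref{lem:ports}. For every unmarked
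$\sigma\in hB_0$, enlarge the lattice by new basis vectors
$w_{\sigma,1},\ldots,w_{\sigma,h-1}$, and put
\[
w_{\sigma,h}=\sigma-w_{\sigma,1}-\cdots-w_{\sigma,h-1}.
\]
Let $B_1$ consist of $B_0$ and all the $w_{\sigma,i}$. If a sum of $h$ elements of
$B_1$ lies in $\Lambda$, then for each $\sigma$ it uses
$w_{\sigma,1},\ldots,w_{\sigma,h}$ equally often. It is therefore either a sum of
elements of $B_0$ or one of the sums $w_{\sigma,1}+\cdots+w_{\sigma,h}=\sigma$. In
particular, the marked sums acquire no new representations.

Choose a homomorphism from the enlarged lattice to \Z\ that is injective on the
finite set $hB_1$, and identify $B_1$ with its image. Choose $K$ with
$B_1\subseteq[-K,K]$, put $L=2hK+1$ and $B=B_1\cup\{L\}$, and choose $q$ as in
Lemma~\ref{lem:rigid}. The elements of $hB$ are distinct modulo $q$. The size of a
sum of $h$ elements of $B$ determines how often it uses $L$, so no representation
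of a marked sum uses $L$.

For a fixed element $b$, define $a_b=0$ if $b=\pi$, and $a_b=a$ if $b=\beta_{E,Z}$
and $E$ contains the term $\one_Z(n-a)$. Consider a set
\begin{equation}\label{eq:A}
A=\bigcup_{b\in B}(b+q\cdot A_b)
\end{equation}
in which $A_b=\{a_b\}$ for every fixed $b$. Give each unknown $X$ the value
$A_{\varepsilon_X}$. By Lemma~\ref{lem:ports},
\begin{equation}\label{eq:left}
r_{A,h}(\sigma_E+qn)=\text{the left side of $E$ at $n$.}
\end{equation}
Call $A$ {\em standard} if, in addition, $A_b=\Z$ for all $b\in B\setminus B_0$.
Let $A^*$ be the standard set in which every unknown has the value \Z. Define
\[
f(\sigma_E+qn)=g_E(n),\qquad
f=r_{A^*,h}\quad\text{on all other classes modulo $q$.}
\]
Thus $f$ vanishes off the classes of $hB$. On the class of $hb$, with $b$ fixed, it
is the indicator function of the point $h(b+qa_b)$. Every unmarked $\sigma\in hB$
has a representation that uses an element of $B\setminus B_0$, and $f$ is a positive
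constant, possibly $\infty$, on its class.

Suppose that the system has a weak solution in nonempty sets, and let $A$ be the
corresponding standard set. Then $hA$ contains the whole class of every unmarked
$\sigma\in hB$. With~\eqref{eq:left}, this gives $hA=\supp f$.

Suppose that the system has a solution in infinite sets, and again let $A$ be the
standard set. To prove $r_{A,h}=f$, it remains to compare $A$ with $A^*$ on the
class of an unmarked $\sigma\in hB$. If $\sigma\in hB_0$, then both representation
functions are infinite there, because of the elements $w_{\sigma,i}$. Otherwise
every representation of $\sigma$ uses some $b\in B\setminus B_0$. If its other
summands are all fixed, it contributes $1$ at every point of the class. If not,
it contributes $\infty$ at every point. This holds for both $A$ and $A^*$, so
$r_{A,h}=f$.

Conversely, let $A$ be any set with $hA=\supp f$. The image of $\supp f$ modulo $q$
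is that of $hB$. By Lemma~\ref{lem:rigid}, the set $A$ has the form~\eqref{eq:A}
with every $A_b$ nonempty. For fixed $b$, Lemma~\ref{lem:ports}(i) gives
$hA_b=\{ha_b\}$, and so $A_b=\{a_b\}$. By~\eqref{eq:left}, the sets
$A_{\varepsilon_X}$ form a weak solution. If $r_{A,h}=f$, they form a solution. In
that case consider $L+\varepsilon_X+(h-2)\pi$, which has no other representation by
$h$ elements of $B$. On its class we have $f=\infty$, while $r_{A,h}$ is at most
the cardinality of $A_{\varepsilon_X}$. Hence $A_{\varepsilon_X}$ is infinite.
\eop

\section{Tilings and representation functions}

A {\em tile set} is a finite nonempty set $T$ with two relations
$\cH,\cV\subseteq T\times T$. A {\em tiling} is a map $c:\N_0^2\to T$ such that
\[
(c(i,j),c(i+1,j))\in\cH\quad\text{and}\quad(c(i,j),c(i,j+1))\in\cV
\]
for all $i$ and $j$. It is {\em periodic} if $c(i+a,j)=c(i,j+a)=c(i,j)$ for some
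$a\geq1$ and all $i,j$. By compactness, a tile set has a tiling if and only if it
tiles all of $\Z^2$. We use two known theorems.
\begin{enumerate}
\item[(T1)] (Gurevich and Koryakov~\cite{gure-kory}.) No algorithm halts on all tile
sets, accepts those that have a periodic tiling, and rejects those that have no
tiling. In particular, the existence of a tiling is undecidable
(Berger~\cite{berger}).
\item[(T2)] (Harel~\cite{harel}.) Given a tile set and a tile $\tau_0$, it is
$\Sigma^1_1$-complete to decide whether some tiling has $c(0,j)=\tau_0$ for
infinitely many $j$.
\end{enumerate}
Recall that a decision problem is $\Sigma^1_1$ if it asks for the existence of a set
of integers that satisfies an arithmetical condition. It is $\Sigma^1_1$-complete
if every $\Sigma^1_1$ problem reduces to it by a computable map.

Put $\Gamma_a=\{16^k a:k\in\N_0\}$ and
\[
p(i,j)=2\cdot16^i+8\cdot16^j.
\]

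\begin{lemma}\label{lem:tiles}
Let $\Omega$ be \Z\ or $\N_0$. From a tile set $T$ one can compute a system over
$\Omega$, with right sides constant outside finite sets, that has a solution if and
only if $T$ has a tiling. Among its unknowns are sets $X_\tau$ for $\tau\in T$, and a
set that equals $\Gamma_8$ in every solution. More precisely:
\begin{enumerate}
\item[(i)] In any solution the sets $X_\tau$ cover the points $p(i,j)$, and every
map $c$ with $p(i,j)\in X_{c(i,j)}$ is a tiling.
\item[(ii)] Every tiling arises in this way from a solution in which each $X_\tau$
contains infinitely many odd numbers, and each unknown is an infinite subset of
$\N_0$ or the complement of one.
\end{enumerate}
Every equation with right side zero contains a minus sign.
\end{lemma}

\pf
The letter $W$ denotes a new unknown each time that it appears. For every set $Y$
we have $\one_Y*\one_Y+\one_{2\cdot Y}=2r_{Y,2}$. Therefore the equations
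\[
r_{Y,2}-\one_U=0,\qquad \one_Y*\one_Y-\one_U-\one_U+\one_{Y'}=0
\]
hold exactly when $r_{Y,2}\leq1$, $U=Y+Y$, and $Y'=2\cdot Y$. Four such pairs of
equations produce an unknown $Y''=16\cdot Y$. For a positive integer $a$, add
\[
\one_Y-\one_{Y''}=\one_{\{a\}},\qquad \one_Y+\one_W=1-\one_{\{0\}}.
\]
The second equation excludes $0$ from $Y$. The first determines $\one_Y(n)$ for
$n\neq0$, by induction on the power of $16$ that divides $n$. So $Y=\Gamma_a$, and
this set does satisfy $r_{Y,2}\leq1$. In this way we obtain unknowns that are
forced to equal $\Gamma_2$, $\Gamma_8$, $H=\Gamma_{30}$, and $V=\Gamma_{120}$.

Complete the system with a new unknown $J$ and the equations
\begin{align}
\one_{\Gamma_2}*\one_{\Gamma_8}+\one_J-\sum_{\tau\in T}\one_{X_\tau}&=0,
\label{eq:cover}\\
\one_{X_\tau}*\one_H+\one_{X_\rho}+\one_W&=1
\qquad\text{for each $(\tau,\rho)\notin\cH$,}\label{eq:hor}\\
\one_{X_\tau}*\one_V+\one_{X_\rho}+\one_W&=1
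\qquad\text{for each $(\tau,\rho)\notin\cV$.}\label{eq:ver}
\end{align}
Statement (i) follows from $p(i+1,j)-p(i,j)\in H$ and $p(i,j+1)-p(i,j)\in V$.

For (ii), observe that $p(i,j)/2=4^{2i}+4^{2j+1}$, so the points $p(i,j)$ are
distinct. Let $G$ be the set of these points. An equality
$p(i,j)+30\cdot16^k=p(i',j')+30\cdot16^{k'}$ can be written
\[
4^{2j+1}+4^{2i}+4^{2k+2}+4^{2k'}=4^{2j'+1}+4^{2i'}+4^{2k'+2}+4^{2k}.
\]
There are no carries in base $4$, so $j=j'$ and the multisets $\{i,k+1,k'\}$ and
$\{i',k'+1,k\}$ are equal. If $k<k'$, then both $k$ and $k'+1$ must equal $i$, which
is absurd. By symmetry $k=k'$. Hence $\one_G*\one_H\leq1$. Similarly, an equality
$p(i,j)+30\cdot16^k=p(i',j')$ gives $j=j'$ and $\{i,k+1\}=\{i',k\}$, so $k=i$ and
$i'=i+1$. The same statements hold for $V$, with the two coordinates interchanged.

The set $H\cup V\cup(H-H)\cup(V-V)$ has $O(\log^2x)$ elements in $[-x,x]$. We can
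therefore choose, one element at a time, an infinite set $J$ of odd positive
integers with no nonzero difference in this set. Partition $J$ into infinite sets
$J_\tau$. Given a tiling $c$, put
\[
X_\tau=\{p(i,j):c(i,j)=\tau\}\cup J_\tau .
\]
Then~\eqref{eq:cover} holds. Since $G$, $H$, and $V$ consist of even numbers, the
preceding paragraph and the choice of $J$ show that the first two terms
of~\eqref{eq:hor} or~\eqref{eq:ver} have sum at most $1$. We take $W$ to be the set
where this sum vanishes.
\eop

\begin{theorem}\label{thm:rep}
For every $h\geq2$, the problem of deciding whether a nearly periodic function
$f:\Z\to\N_0\cup\{\infty\}$ belongs to $\cR(\Z,h)$ is $\Sigma^1_1$-complete. In
particular, it is undecidable.
\end{theorem}

\pf
The condition $r_{A,h}=f$ is arithmetical in $A$, so the problem is $\Sigma^1_1$.
Given $T$ and $\tau_0$, take the system of Lemma~\ref{lem:tiles} over \Z, and add new
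unknowns $R,W_1,W_2$ with
\[
\one_R+\one_{W_1}-\one_{\Gamma_8}=0,\qquad
\one_R(n-2)+\one_{W_2}(n)-\one_{X_{\tau_0}}(n)=0.
\]
Suppose that there is a solution with $R$ infinite. Then $X_{\tau_0}$ contains
infinitely many points $p(0,j)=2+8\cdot16^j$, and Lemma~\ref{lem:tiles}(i) gives a
tiling as in (T2).

Conversely, given such a tiling, take the solution in Lemma~\ref{lem:tiles}(ii), and
let $R$ consist of every second element of $\{8\cdot16^j:c(0,j)=\tau_0\}$. This
determines $W_1$ and $W_2$, and every unknown is infinite and has infinite
complement.

Hence the reduced system given by Lemma~\ref{lem:reduce} has a solution in infinite
sets if and only if a tiling as in (T2) exists. Its right sides are nearly periodic
and not identically zero. Theorem~\ref{thm:code}(i) converts it, computably, into a
nearly periodic function $f$.
\eop

It follows, for example, that some nearly periodic function is the representation
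function of a set of integers but of no computable set. Otherwise the quantifier
over sets could be replaced by a quantifier over programs, and a
$\Sigma^1_1$-complete problem would be arithmetical.

\section{Sumsets}

A sumset does not record multiplicities, so the equations of Lemma~\ref{lem:tiles}
are no longer available. We use instead the fact that the condition $K+K'=\{0\}$
forces $K$ to be a single point without saying which point. That point will serve
as the width of a periodic tiling.

\begin{theorem}\label{thm:sumset}
For every $h\geq2$, no algorithm decides whether a nearly periodic set
$S\subseteq\Z$ has the form $hA$ with $A\subseteq\Z$.
\end{theorem}

\pf
Let $T$ be a tile set. A {\em winding} consists of an integer $t$ and maps
$c:\Z\to T$ and $\mu:\Z\to\{0,1\}$ such that, for all $n$,
\begin{equation}\label{eq:winding}
\begin{gathered}
\mu(n+t)=\mu(n),\qquad (c(n),c(n+t))\in\cV,\\
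(c(n+t\mu(n)),c(n+1))\in\cH .
\end{gathered}
\end{equation}
Given a winding, put $\theta(n)=n+1-t\mu(n)$. Then $\theta(n+t)=\theta(n)+t$ and
$(c(n),c(\theta(n)))\in\cH$, so $(i,j)\mapsto c(\theta^i(0)+jt)$ is a tiling. In the
other direction, a periodic tiling with period $a$ gives a winding with $t=a$.
Indeed, extend the tiling to $\Z^2$, write $n=i+aj$ with $0\leq i<a$, let $c(n)$ be
the tile at $(i,j)$, and let $\mu(n)=1$ exactly when $i=a-1$. By (T1), the
existence of a winding is undecidable.

Put $d(n)=(c(n),\mu(n),c(n+1),\mu(n+1))$, a letter of the alphabet
$\Sigma=(T\times\{0,1\})^2$. Let $\cH'$ be the relation that says that the second
half of one letter is the first half of another. The conditions~\eqref{eq:winding}
define a relation $\cV'$ between $d(n)$ and $d(n+t)$. Thus a winding exists if and
only if there are $t\in\Z$ and $d:\Z\to\Sigma$ with
\begin{equation}\label{eq:d}
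(d(n),d(n+1))\in\cH',\qquad (d(n),d(n+t))\in\cV'\qquad\text{for all $n$.}
\end{equation}

Fix a nonempty set $\Sigma'\subseteq\Sigma$. The indices $\rho$ and $\tau$ will range
over $\Sigma'$. Let $F_{\rho,\tau}\subseteq\{0,1\}$ contain $0$ exactly when
$\rho\neq\tau$, and contain $1$ exactly when $(\tau,\rho)\notin\cH'$. Consider the
following conditions, in which each $W$ is a new unknown:
\begin{align}
\textstyle\bigcup_\tau X_\tau=\Z,\qquad\bigcup_\tau Y_\tau&=\Z,\label{eq:s1}\\
(X_\rho+Y_\tau)\cup W&=\Z\setminus F_{\rho,\tau}
&&\text{for all $\rho,\tau$,}\label{eq:s2}\\
(U_\tau+Y_\rho)\cup W&=\Z\setminus\{0\}
&&\text{for $(\tau,\rho)\notin\cV'$,}\label{eq:s3}\\
(U_\tau+K)\cup\textstyle\bigcup_{\rho\neq\tau}X_\rho&=\Z
&&\text{for all $\tau$,}\label{eq:s4}\\
K+K'&=\{0\}.\label{eq:s5}
\end{align}
They describe the weak solutions of a reduced system. For (R3), list first
$K,K'$ and the $U_\tau$, then the $X_\tau$ and $Y_\tau$, and then the sets $W$.

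Suppose that nonempty sets satisfy these conditions. If $n\in X_\rho$ and
$-n\in Y_\tau$, then $\rho=\tau$ by~\eqref{eq:s2}. With~\eqref{eq:s1}, this shows that
the $X_\tau$ partition \Z\ and that $Y_\tau=-X_\tau$. Define $d$ by $n\in X_{d(n)}$.
Since $1\in X_{d(n+1)}+Y_{d(n)}$, we have $(d(n),d(n+1))\in\cH'$. By~\eqref{eq:s5},
$K=\{-t\}$ for some $t$. By~\eqref{eq:s4}, $n+t\in U_{d(n)}$, so
$0\in U_{d(n)}+Y_{d(n+t)}$. By~\eqref{eq:s3}, $(d(n),d(n+t))\in\cV'$.
This proves~\eqref{eq:d}.

Conversely, suppose that~\eqref{eq:d} holds and that $d$ has image $\Sigma'$. Put
\[
X_\tau=d^{-1}(\tau),\quad Y_\tau=-X_\tau,\quad U_\tau=X_\tau+t,\quad
K=\{-t\},\quad K'=\{t\},
\]
and let each $W$ be the right side of its condition. These sets are nonempty and
satisfy \eqref{eq:s1}--\eqref{eq:s5}.

By Theorem~\ref{thm:code}(ii), we can compute a nearly periodic set $S_{\Sigma'}$
for each $\Sigma'$ such that a winding exists if and only if one of these finitely
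many sets is an $h$-fold sumset.
\eop

We next consider arbitrary functions and sets. Give $(\N_0\cup\{\infty\})^{\Z}$ and
$\{0,1\}^{\Z}$ the products of the discrete topologies.

\begin{theorem}\label{thm:borel}
For every $h\geq2$, the families $\cR(\Z,h)$ and $\{hA:A\subseteq\Z\}$ are complete
analytic. In particular, they are not Borel.
\end{theorem}

\pf
Both families are projections of Borel sets, so they are analytic. A {\em tree} is
a set $\mathcal T$ of finite sequences of nonnegative integers that is closed under
taking initial segments. The trees with an infinite branch form a complete analytic
set~\cite[Theorem 27.1]{kechris}. We reduce it continuously to both families.

Let $\iota$ be an injection of the set of all finite sequences into $\N_0$, and let
$|s|$ be the length of $s$. Put
\[
d_k=3^{2k+1},\qquad x_s=3^{2\iota(s)},\qquad y_s=d_{|s|}-x_s,
\]
and let $D$, $X^*$, $Y^*$ be the sets of all the $d_k$, $x_s$, $y_s$, respectively.
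Expansions in base $3$ with digits $0,\pm1$ are unique. So if $s\neq t$, the sum
$x_s+y_t$ determines $(s,t)$ and lies outside $D\cup X^*$. Call two sequences
comparable if one is an initial segment of the other. Define
\[
S=D\cup X^*\cup\{x_s+y_t: \text{$s,t\in\mathcal T$ are distinct and comparable}\},
\]
and consider the reduced system
\begin{align*}
\one_X*\one_Y+\one_Z&=\one_S, & \one_X+\one_{W_2}&=\one_{X^*},\\
\one_Z+\one_{W_1}&=\one_{S\setminus D}, & \one_Y+\one_{W_3}&=\one_{Y^*}.
\end{align*}
Let $f$ be the function given by Theorem~\ref{thm:code}. Each value of $f$ depends
on the membership in $\mathcal T$ of at most two sequences, so $f$ and $\supp f$
depend continuously on $\mathcal T$.

If $\mathcal T$ has an infinite branch, let $X$ and $Y$ consist of the $x_s$ and the
$y_s$ with $s$ on the branch. Then $\one_X*\one_Y\leq1$ and
$D\subseteq X+Y\subseteq S\setminus X^*$. The equations determine the other
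unknowns, and all are infinite. So $f\in\cR(\Z,h)$, and $\supp f$ is a sumset.

If $\supp f$ is a sumset, there is a weak solution. It satisfies $X\subseteq X^*$,
$Y\subseteq Y^*$, and $D\subseteq X+Y\subseteq S$. For each $k$ there is therefore a
sequence $s_k$ of length $k$ with $x_{s_k}\in X$ and $y_{s_k}\in Y$. Any two of these
sequences belong to $\mathcal T$ and are comparable, so they form an infinite
branch.
\eop

\section{Bases for the nonnegative integers}

A {\em pair of bounds} is a pair of eventually periodic functions
$u:\N_0\to\N_0$ and $v:\N_0\to\N_0\cup\{\infty\}$ with $u\leq v$, each given by an
initial segment and a period. A set $A\subseteq\N_0$ {\em obeys} the pair if
$u(n)\leq r_{A,h}(n)\leq v(n)$ for all $n\in\N_0$. We first allow the bounds to
vanish.

\begin{lemma}\label{lem:box}
From a tile set $T$ one can compute a pair of bounds $(u',v')$ and an integer
$q\geq2h$ such that $u'(0)=1$, $v'(k)=0$ for all $k\equiv-1\pmod q$, and some set
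obeys $(u',v')$ if and only if $T$ has a tiling.
\end{lemma}

\pf
Apply Lemmas~\ref{lem:tiles}, \ref{lem:reduce}, and~\ref{lem:ports} with
$\Omega=\N_0$. Map $B_0$ into \Z\ by a homomorphism that is injective on $hB_0$, and
translate the image so that $B_0\subseteq[M,M+K]$ with $M>hK$. Put
\[
L=2hM,\qquad B=B_0\cup\{0,L\},\qquad q=h^2L+1.
\]
The marked sums lie in $[hM,L)$, and $(h-1)(M+K)<hM$. So their representations by
elements of $B$ use neither $0$ nor $L$.

Let $u'=v'=g_E(k)$ at $\sigma_E+qk$. For fixed $b$, let $u'=v'=\one_{\{0\}}(k)$ at
$hb+qk$. Let $u'=v'=1$ at $0$ and at $hL$, and let $u'=v'=0$ on the classes modulo
$q$ that do not meet $hB$. The class of $-1$ is one of these. Elsewhere let $u'=0$
and $v'=\infty$.

If the system has a solution, then these bounds are obeyed by the set that consists
of $0$, $L$, the fixed elements, and the sets $\varepsilon_X+q\cdot X$.

Conversely, let $A'$ obey the bounds, and let $c\in[0,q)$ be the residue of an element
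of $A'$. Since $0\in A'$, we have $c\in hB$, and so $hc\leq h^2L<q$. Then $hc\in hB$,
and so $c\leq L$. As $hL$ has a representation, it follows that $L\in A'$. Hence
$c+(h-1)L\in hB$. Because $2(M+K)<L$, this forces $c\in B$. Thus $A'$ has the
form~\eqref{eq:A} with $A_b\subseteq\N_0$. For fixed $b$ we have $hA_b=\{0\}$, so
$A_b=\{0\}$. As in~\eqref{eq:left}, the sets $A_{\varepsilon_X}$ solve the system.
\eop

In this proof the zeros of $v'$ keep unwanted elements out of the set. A basis has
no zeros, and an unwanted element might be compensated by the omission of a wanted
one. We shall arrange that every such exchange requires an earlier one.

\begin{theorem}\label{thm:ET}
For every $h\geq2$, no algorithm decides, given a pair of bounds with
$1\leq u(n)\leq v(n)$ for all $n$, whether there is a basis $A\subseteq\N_0$ of order
$h$ such that
\[
u(n)\leq r_{A,h}(n)\leq v(n)\qquad\text{for all $n\in\N_0$.}
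\]
\end{theorem}

\pf
Take $u'$, $v'$, and $q$ from Lemma~\ref{lem:box}, and put
\[
m=2h+1,\qquad Q=(h-1)m+2,\qquad e=(q+1)Q+m,\qquad t=q+2.
\]
Then $e<Qt$ and
\begin{equation}\label{eq:Q}
Q=(h-1)(m-1)+h+1.
\end{equation}
In this proof, the {\em residue} of an integer is its least nonnegative residue
modulo $Q$. Let $D$ consist of
\begin{enumerate}
\item[(1)] all nonnegative integers with residue in $[1,h]$,
\item[(2)] the nonnegative integers less than $qQ$ with residue in $[h+1,m-1]$,
\item[(3)] the single integer $e$, whose residue is $m$.
\end{enumerate}

Consider $h$ integers with residues in $[0,m]$. The total of their residues is at
most $hm<2Q-1$. If their sum has residue $0$, this total is $0$ or $Q$. If their sum
has residue $Q-1$, the total is $Q-1$. When the total is $Q-1$ or $Q$, no summand has
residue $0$, because $(h-1)m<Q-1$, and at most one has residue in $[1,h]$, because
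$2h+(h-2)m<Q-1$. It follows that $r_{D,h}$ is constant, beyond a computable point,
on each of the classes $0$ and $-1$. It also follows that, for every
$A'\subseteq\N_0$, the set $A=D\cup(Q\cdot A')$ satisfies
\begin{equation}\label{eq:split}
\begin{aligned}
r_{A,h}(Qk)&=r_{D,h}(Qk)+r_{A',h}(k),\\
r_{A,h}(Qk-1)&=r_{D,h}(Qk-1).
\end{aligned}
\end{equation}

Next we check that $D\cup\{0\}$ is a basis. If $n$ has residue $j\neq0$, then
by~\eqref{eq:Q} it is the sum of an integer with residue $\min(j,h)$ and $h-1$
integers from $[0,m-1]$. For $j=Q-1$ none of these is $0$. Since $Q$ is a sum of $h$
integers from $[1,m-1]$, the elements of $D$ below $qQ$ represent $Qk$ for
$1\leq k\leq h(q-1)+1$. An integer with residue $2$ and $h-1$ copies of $e$
represent $Qk$ for every $k\geq(h-1)(q+1)+1$. Since $q\geq2h$, these ranges cover all
$k\geq1$. Thus $D\cup\{0\}$ is a basis, and $r_{D,h}(n)\geq1$ for all positive $n$ in
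the classes $0$ and $-1$.

Let $A_0\subseteq[0,t]$ be any set such that $u'\leq r_{A_0,h}\leq v'$ on $[0,t]$.
Then $0\in A_0$. Put $D_0=D\cup(Q\cdot A_0)$, and define $u=v=r_{D_0,h}$ on $[0,Qt]$.
For $n>Qt$, define
\[
(u(n),v(n))=
\begin{cases}
\bigl(r_{D,h}(n)+u'(k),\ r_{D,h}(n)+v'(k)\bigr)&\text{if $n=Qk$,}\\
\bigl(r_{D,h}(n),\ r_{D,h}(n)\bigr)&\text{if $n\equiv-1\pmod Q$,}\\
(1,\infty)&\text{otherwise.}
\end{cases}
\]
This is a computable pair of bounds with $u\geq1$. There are finitely many choices
of $A_0$. By (T1), it suffices to prove that some set obeys $(u',v')$ if and only if,
for some $A_0$, some set obeys $(u,v)$.

If $A'$ obeys $(u',v')$, take $A_0=A'\cap[0,t]$. The set $D\cup(Q\cdot A')$ is a basis,
and by~\eqref{eq:split} it obeys $(u,v)$.

Conversely, let $A$ obey $(u,v)$. Then $0\in A$. For $n\geq1$, the number $r_{A,h}(n)$
is $\one_A(n)$ plus the number of representations by smaller elements. By induction,
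$A$ and $D_0$ agree on $[0,Qt]$. Call an element of $D\setminus A$ a {\em hole}, and
call an element of $A\setminus D$ with nonzero residue an {\em intruder}. Holes and
intruders exceed $Qt$. The residue of a hole lies in $[1,h]$, and that of an intruder
lies in $[h+1,Q-1]$.

\medskip\noindent
{\em Claim 1. If $x$ is a hole with residue $c$, then some intruder is at most}
\[
y=x+(h-c)e+(c-1)(m-1).
\]
The display is a representation of $y$ by $h$ elements of $D$, and $y$ has residue
$Q-1$. Suppose that no intruder is at most $y$. Then every representation of $y$ by
elements of $A$ has residues in $[0,m]$, hence has no residue $0$, and hence consists
of elements of $D$. The displayed representation is not among these, so
$r_{A,h}(y)<r_{D,h}(y)=u(y)$. This is a contradiction.

\medskip\noindent
{\em Claim 2. If $a$ is an intruder, then there is a hole $x$, with residue $c$, such
that}
\[
x+(h+1-c)e<a+qQ.
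\]
By~\eqref{eq:Q}, the residue of $-a$ lies in $[1,(h-1)(m-1)]$. Write it as a sum of
$h-1$ integers from $[0,m-1]$. One of them is positive, and we may increase it by any
of $0,Q,\ldots,(q-1)Q$. All the integers so obtained lie in $A$. Hence there is an
integer $n=Qk$, with $k\equiv-1\pmod q$ and $a<n<a+qQ$, that has a representation by
elements of $A$ in which $a$ occurs. But $r_{A,h}(n)\leq v(n)=r_{D,h}(n)$, so some
representation of $n$ by elements of $D$ contains a hole $x$. If $x$ has residue $c$,
then the residues of the other $h-1$ summands have total
\[
Q-c=(h-1)(m-1)+(h+1-c).
\]
So at least $h+1-c$ of them have residue $m$, that is, are equal to $e$. This proves
the claim.

\medskip
Let $a$ be an intruder. Take $x$ from Claim~2 and $y$ from Claim~1. Then
\[
y<a+qQ-e+(h-1)(m-1)<a,
\]
so there is a smaller intruder. Therefore there are no intruders, and by Claim~1
there are no holes. Thus $A=D\cup(Q\cdot A')$ for a set $A'$ with $A'\cap[0,t]=A_0$.
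By~\eqref{eq:split} and the choice of $A_0$, the set $A'$ obeys $(u',v')$.
\eop

\section{Functions with periodic support}

The functions of Theorem~\ref{thm:code} take isolated nonzero values in residue
classes on which they otherwise vanish. Without such values the problem has a simple
answer. The proof adapts the construction in~\cite{nath05}.

\begin{theorem}\label{thm:periodic}
Let $h\geq2$, let $P$ be a nonempty union of residue classes modulo $q$, and let
$f:\Z\to\N_0\cup\{\infty\}$. Suppose that $\supp f\subseteq P$ and that
$P\setminus\supp f$ has $o(x)$ elements in $[-x,x]$. Then $f\in\cR(\Z,h)$ if and only
if the image of $P$ in $\Z/q\Z$ is an $h$-fold sumset.
\end{theorem}

\pf
The sets $\supp f$ and $P$ have the same image, so the condition is necessary.
Suppose that this image is $hB$. Call a finite set $A$ {\em good} if its image lies in
$B$, if $r_{A,h}\leq f$, and if $r_{A,j}\leq1$ for $1\leq j<h$. The empty set is good.

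Let $A$ be good and let $r_{A,h}(n)<f(n)$. Choose integers $b_1,\ldots,b_h$ with images
in $B$ and with sum $n$. Put $\lambda_i=(2h+1)^i$ for $1\leq i<h$ and
$\lambda_h=-\lambda_1-\cdots-\lambda_{h-1}$. For a positive integer $z$, adjoin to $A$
the integers $b_i+q\lambda_iz$, whose sum is $n$.

A sum of $j\leq h$ elements that uses the $i$th new element $k_i$ times is a linear
function of $z$ with slope $q\sum_{i<h}(k_i-k_h)(2h+1)^i$. The slope determines the
differences $k_i-k_h$. It therefore determines $(k_1,\ldots,k_h)$, except that
$(0,\ldots,0)$ and $(1,\ldots,1)$ both have slope $0$. For large $z$, sums with different
slopes are different. Two equal sums of $j$ elements with the same nonzero slope use
the same new elements and fewer than $h$ old ones, so they have the same summands. By
the hypothesis on $P\setminus\supp f$, we can choose a large $z$ for which all of the
finitely many sums of $h$ elements with nonzero slope lie in $\supp f$. The enlarged
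set is then good, and it has one more representation of $n$.

List the integers in a sequence in which each occurs infinitely often. Starting from
the empty set, perform this step for each term $n$ of the sequence at which
$r_{A,h}(n)<f(n)$. The union of the resulting sets has representation function $f$.
\eop

\section{Open problems}

\begin{enumerate}
\item
Theorem~\ref{thm:ET} uses lower bounds greater than $1$ and upper bounds equal to
$\infty$. Does the problem remain undecidable if $u(n)=1$ for all $n$? If $v$ is
required to be finite everywhere, then the Erd\H os--Tur\'an conjecture predicts that
the answer to every instance is no.

\item
The functions in Theorem~\ref{thm:rep} take the value $\infty$. Is membership in
$\cR(\Z,h)$ decidable for nearly periodic functions with finite values?

\item
Is the problem of Theorem~\ref{thm:sumset} $\Sigma^1_1$-complete? The answer may be
different for $h=2$ and for $h\geq3$.

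\item
Determine the least number of exceptional points, if there is one, for which
Theorems~\ref{thm:rep} and~\ref{thm:sumset} remain true. By
Theorem~\ref{thm:periodic}, it is not zero.
\end{enumerate}

\end{document}
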